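\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Adv}{\mathrm{Adv}^{\pm}}
\newcommand{\Madv}{\mathrm{Madv}}
\newcommand{\D}{\mathsf D}
\newcommand{\Y}{\mathsf Y}
\newcommand{\R}{\mathsf R}
\newcommand{\dist}{\mathcal D}
\newcommand{\oracle}{\mathcal O}

\title{Short Proofs of the Strong Selective and List-Decoding\\
Direct Product Theorems for Quantum Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee and Roland showed that the quantum query complexity of every function obeys a strong direct product theorem. Beame, Kornerup, and Whitmeyer recently extended this to two easier tasks on $m$ instances. In the \emph{selective} task, the algorithm answers $k$ instances of its own choosing. In the \emph{list-decoding} task for a Boolean-valued function, it names $2^{m-k}$ candidates for the vector of all answers. Their proofs cut the spectrum of an adversary matrix at a threshold and analyze the part below it, by counting for the first task and by a fourth-moment induction for the second.

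We give short proofs of both theorems that use no threshold. We show that the tensor power of the adversary matrix dominates an exponentially large multiple of the projector onto the inputs for which any given output is correct.
\begin{itemize}
\item For every nonconstant partial function $f$, a $T$-query algorithm solves the selective task with probability at most $(2/3)^k e^{2T/\Adv(f)}$.
\item If $f$ is Boolean-valued, it solves the list-decoding task with probability at most $2^{-k/2}e^{2T/\Adv(f)}$. The key step is an inequality in two real variables, which extends to $m$ copies by a one-line induction.
\item The same approach reproves the versions of these theorems for general multiplicative adversaries, including the selective theorem for relations.
\end{itemize}
As in the original proofs, we use the tightness of the negative-weights adversary bound $\Adv(f)$ for a single copy of $f$.
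\end{abstract}

\section{Introduction}

A strong direct product theorem says that an algorithm with much less than $k$ times the resources needed for one instance of a problem solves $k$ instances only with probability exponentially small in $k$. We consider two strengthenings of this statement for quantum query complexity. In both, the algorithm has access to $m\ge k$ instances and may decide which information about them to report. We write $Q_\varepsilon$ for quantum query complexity with worst-case error at most $\varepsilon$.

\paragraph{Strong direct product theorems and multiplicative adversaries}
Klauck, \v{S}palek, and de Wolf~\cite{KSW07} proved a quantum strong direct product theorem for OR. \v{S}palek~\cite{Spa08} introduced the multiplicative adversary method as a general source of such theorems, and Ambainis, Magnin, Roetteler, and Roland~\cite{AMRR11} refined it. Lee and Roland~\cite{LR13} obtained the theorem for all functions. They did so by converting the negative-weights adversary bound $\Adv$ of H{\o}yer, Lee, and \v{S}palek~\cite{HLS07}, which is tight~\cite{Rei11,LMRSS11}, into a multiplicative one. Jeffery and Zur~\cite{JZ26} formulated the refined method for relations. Most recently, Ben-David and Ebtehaj~\cite{BE26} used a variant that they call the Alberti adversary to prove a distributional strong direct product theorem that covers relations.

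\paragraph{Selective direct products}
Beame, Kornerup, and Whitmeyer~\cite{BKW26} studied the following problem, with time-space tradeoffs in mind.

\begin{definition}[Selective direct product]
Let $\R\subseteq\D\times\Y$ be a relation. An input to $\R^{(k,m)}$ is a tuple $(x^1,\dots,x^m)\in\D^m$. An output is a set $K\subseteq[m]$ of size $k$ together with $\tau\in\Y^K$. It is correct if $(x^j,\tau_j)\in\R$ for every $j\in K$.
\end{definition}

The first of their two main theorems says that this problem is hard for every function. We prove it in the following form.

\begin{theorem}\label{thm:selective}
Let $f:\D\to\Y$ be nonconstant, where $\D\subseteq\mathsf X^n$ and $\mathsf X,\Y$ are finite. There is a distribution $\dist$ on $\D$ such that, for all $1\le k\le m$, every $T$-query quantum algorithm for $f^{(k,m)}$ succeeds under $\dist^m$ with probability at most
\[
(2/3)^k\,e^{2T/\Adv(f)}.
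\]
Hence, for every constant $\varepsilon\in(0,1/4]$,
\[
Q_{1-(1-\varepsilon)^k}\big(f^{(k,m)}\big)\ \ge\ k\,\Adv(f)/18\ =\ \Omega\big(k\cdot Q_\varepsilon(f)\big).
\]
\end{theorem}

\paragraph{List-decoding direct products}
Ben-David and Blais~\cite{BB25} introduced a still easier task and proved that it is hard for classical randomized algorithms when $f$ is Boolean.

\begin{definition}[List-decoding direct product]
Let $f:\D\to\Y$. An input to $f^{L_{(k,m)}}$ is a tuple $(x^1,\dots,x^m)\in\D^m$. An output is a list $L\subseteq\Y^m$ with $|L|\le|\Y|^{m-k}$. It is correct if $(f(x^1),\dots,f(x^m))\in L$.
\end{definition}

The second main theorem of~\cite{BKW26} is the quantum counterpart of that result, which we prove in the following form.

\begin{theorem}\label{thm:list}
Let $f:\D\to\{0,1\}$ be nonconstant, where $\D\subseteq\mathsf X^n$ and $\mathsf X$ is finite. There is a distribution $\dist$ on $\D$ such that, for all $1\le k\le m$, every $T$-query quantum algorithm for $f^{L_{(k,m)}}$ succeeds under $\dist^m$ with probability at most
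\[
2^{-k/2}\,e^{2T/\Adv(f)}.
\]
Hence, for every constant $\varepsilon\in(0,1/4]$,
\[
Q_{1-(1-\varepsilon)^k}\big(f^{L_{(k,m)}}\big)\ \ge\ k\,\Adv(f)/36\ =\ \Omega\big(k\cdot Q_\varepsilon(f)\big).
\]
\end{theorem}

\begin{remark}
The hidden constants depend only on $\varepsilon$. Theorems 1.9 and 1.11 of~\cite{BKW26}, and their precise versions 4.9 and 5.10, give the bound $\Omega(k\cdot Q_\varepsilon(f))$ at success probability $(1-\varepsilon)^{\gamma k}$ for $k\ge k_0$, for some constants $\gamma>0$ and $k_0$. Since constant functions have $Q_\varepsilon(f)=0$, Theorems~\ref{thm:selective} and~\ref{thm:list} give those statements in full, with $\gamma=k_0=1$.
\end{remark}

\paragraph{Our proofs and the original ones}
Both proofs track the expectation of $\Gamma^{\otimes m}$, where $\Gamma=2I-A$ and $A$ is a normalized negative-weights adversary matrix. The argument in~\cite{BKW26} then has three stages. It first chooses an eigenvalue threshold and bounds the bias of the states below it, with a separate analysis for Boolean-valued functions. It next bounds the overlap of each output with the low eigenspaces of $\Gamma^{\otimes m}$. For selection this is a sum over the positions of the large eigenvalues, and for lists it is a 4-norm inequality proved through four lemmas. Finally, it applies the bound of~\cite{JZ26} and balances the parameters.

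We replace these stages by two inequalities for a single copy. If $\Pi_y$ projects onto $f^{-1}(y)$, then
\[
\Gamma\succeq\tfrac32\,\Pi_y,
\qquad\text{and, for Boolean-valued $f$,}\qquad
\Gamma\succeq\sqrt{2\nu_0}\,\Pi_0+\sqrt{2\nu_1}\,\Pi_1
\]
for every probability vector $(\nu_0,\nu_1)$. For selection, we apply the first inequality to each chosen copy. For a list, we apply the second to each copy in turn, taking $\nu$ to be the proportions in which that coordinate splits what remains of the list. These proportions telescope.

\paragraph{Ideas from earlier work}
The progress measure and the use of tensor powers are due to \v{S}palek~\cite{Spa08}. Shifting $A$ to obtain $\Gamma$ comes from~\cite{AMRR11,LR13}. Lee and Roland also bound the final progress through the inverse of $\Gamma$, and the constant $2/3$ already appears in their theorem.

The closest work in method is that of Ben-David and Ebtehaj~\cite{BE26}. Their Alberti adversary requires the matrix to dominate the projector of every output, which is the stopping condition that we use. Their direct product theorem concerns answering all $k$ of $k$ instances. It holds under every distribution, while the selective statement fails under some~\cite[Section 1]{BKW26}. Given their condition, Theorem~\ref{thm:selective} is a short further step: \v{S}palek's normalization makes the unanswered copies free. Our main contribution is the treatment of lists. Remark~\ref{rem:bonami} explains how it relates to Bonami's inequality and its entropy proofs.

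\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:adversary} constructs $\Gamma$ and bounds its progress. Sections~\ref{sec:selective} and~\ref{sec:list} prove Theorems~\ref{thm:selective} and~\ref{thm:list}. Appendix~\ref{app:general}, on which the main theorems do not depend, reproves the two theorems of~\cite{BKW26} about general multiplicative adversaries.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matrix inequalities}

We write $\|\cdot\|$ for the spectral norm, and $B\preceq C$ when $C-B$ is positive semidefinite. Tensoring both sides with a positive semidefinite matrix preserves this order. Changing one factor at a time, we see that $0\preceq B_j\preceq C_j$ for all $j$ implies $\bigotimes_jB_j\preceq\bigotimes_jC_j$.

\begin{proposition}\label{prop:inverse}
Let $G$ be positive definite, $\Pi$ an orthogonal projector, and $\theta>0$. If $\Pi G^{-1}\Pi\preceq\theta\,\Pi$, then $G\succeq\Pi/\theta$.
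\end{proposition}

\begin{proof}
For $B=\Pi G^{-1/2}$ we have $\|B^\dagger B\|=\|BB^\dagger\|\le\theta$, so $G^{-1/2}\Pi G^{-1/2}\preceq\theta I$. Multiply on both sides by $G^{1/2}$.
\end{proof}

\subsection{Quantum query algorithms for relations}

Identify $\mathsf X$ with $\mathbb Z_d$ and let $\omega$ be a primitive $d$-th root of unity. For $i\in[n]$ and $p\in\mathbb Z_d$, define the unitary $\oracle_{i,p}$ on $\mathbb C^\D$ by $\oracle_{i,p}\ket x=\omega^{px_i}\ket x$.

An algorithm on $m$ instances has a workspace with basis states $z=(j,i,p,w)$, where $j\in[m]$ and $w$ is arbitrary. We keep the input in a further register $(\mathbb C^\D)^{\otimes m}$. Controlled on $z$, the query $\oracle$ applies $\oracle_{i,p}$ to the $j$-th factor of this register. The algorithm itself consists of unitaries $U_0,\dots,U_T$ on the workspace, after which it measures $z$ and returns an output $o(z)$.

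Given a unit vector $\ket v\in\mathbb C^\D$, set
\[
\ket{\psi_0}=U_0\ket0\otimes\ket v^{\otimes m},\qquad
\ket{\psi_{t+1}}=U_{t+1}\oracle\ket{\psi_t},\qquad
\ket{\psi_T}=\sum_z\ket z\ket{\phi_z}.
\]
No step changes the basis state of the input register, so this describes a run on an input drawn from $\dist^m$, where $\dist(x)=|v_x|^2$. For an output $o$, let $\Pi_o$ project onto the span of the inputs for which $o$ is correct. The success probability under $\dist^m$ is then
\begin{equation}\label{eq:success}
\sum_z\bra{\phi_z}\Pi_{o(z)}\ket{\phi_z}.
\end{equation}
Let $\Pi_y$, for $y\in\Y$, be the corresponding projectors for a single copy. The projectors for our two problems are
\[
\Pi_{K,\tau}=\bigotimes_{j\in K}\Pi_{\tau_j}\otimes\bigotimes_{j\notin K}I
\qquad\text{and}\qquad
\Pi_L=\sum_{(y_1,\dots,y_m)\in L}\Pi_{y_1}\otimes\dots\otimes\Pi_{y_m}.
\]

\subsection{Adversary methods}

Let $\Delta_i$ be the $\D\times\D$ matrix whose $(x,x')$ entry is $1$ if $x_i\ne x'_i$ and $0$ otherwise, and let $\circ$ be the entrywise product. The bound $\Adv(f)$ of~\cite{HLS07} is the maximum of $\|A\|$ over real symmetric matrices $A$ such that $\Pi_yA\Pi_y=0$ for all $y$ and $\|A\circ\Delta_i\|\le1$ for all $i$. It is positive when $f$ is nonconstant.

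The following is the only result that we quote in proving the main theorems. It serves only to restate our bounds in terms of $Q_\varepsilon(f)$.

\begin{proposition}[{\cite[Theorem 1.1]{LMRSS11}}]\label{prop:tight}
For every $f:\D\to\Y$ with $\D\subseteq\mathsf X^n$ and $\mathsf X,\Y$ finite, $Q_{1/3}(f)=\Theta(\Adv(f))$, with absolute constants.
\end{proposition}

By majority vote, $Q_\varepsilon(f)=O(\log(1/\varepsilon)\,\Adv(f))$ for $0<\varepsilon\le1/4$.

\begin{definition}[after~\cite{Spa08}]
A \emph{multiplicative adversary with ratio $c$} is a matrix $\Gamma\succeq I$ on $\mathbb C^\D$ together with a unit vector $\ket v$, such that $\Gamma\ket v=\ket v$ and $\oracle_{i,p}^\dagger\Gamma\oracle_{i,p}\preceq c\,\Gamma$ for all $i,p$. Its distribution is $\dist(x)=|v_x|^2$.
\end{definition}

\section{A multiplicative adversary for every function}\label{sec:adversary}

The two lemmas of this section are essentially known, the first from~\cite{LR13,BKW26} and the second from~\cite{Spa08,BE26}. We include their proofs.

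Let $f$ be nonconstant. Take an optimal matrix for $\Adv(f)$ and divide it by an eigenvalue of largest absolute value. This gives a real symmetric matrix $A$ and a unit vector $\ket v$ such that, for all $y$ and $i$,
\begin{equation}\label{eq:A}
\|A\|=1,\qquad A\ket v=\ket v,\qquad \Pi_yA\Pi_y=0,\qquad \|A\circ\Delta_i\|\le1/\Adv(f).
\end{equation}

\begin{lemma}\label{lem:ratio}
The matrix $\Gamma=2I-A$ and the vector $\ket v$ form a multiplicative adversary with ratio $e^{2/\Adv(f)}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:A}, $\Gamma\succeq I$ and $\Gamma\ket v=\ket v$. Conjugation by $O=\oracle_{i,p}$ multiplies the $(x,x')$ entry of a matrix by a phase, which is $1$ when $x_i=x'_i$. Therefore
\[
O^\dagger\Gamma O-\Gamma=A-O^\dagger AO=A\circ\Delta_i-O^\dagger(A\circ\Delta_i)O
\preceq\frac2{\Adv(f)}\,I\preceq\frac2{\Adv(f)}\,\Gamma.
\]
The claim follows from $1+t\le e^t$.
\end{proof}

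\begin{lemma}\label{lem:progress}
Let $(\Gamma,v)$ be any multiplicative adversary with ratio $c$ and distribution $\dist$, and let $\Lambda>0$. Suppose that every output $o$ of a problem on $\D^m$ satisfies $\Gamma^{\otimes m}\succeq\Lambda\,\Pi_o$. Then every $T$-query algorithm for that problem succeeds under $\dist^m$ with probability at most $c^T/\Lambda$.
\end{lemma}

\begin{proof}
Let $M=I\otimes\Gamma^{\otimes m}$ and $W^t=\bra{\psi_t}M\ket{\psi_t}$. Each $U_t$ commutes with $M$, so $W^0=1$ and $W^{t+1}=\bra{\psi_t}\oracle^\dagger M\oracle\ket{\psi_t}$. The matrix $\oracle^\dagger M\oracle$ is block diagonal, with one block for each $z$. Each block is $\Gamma^{\otimes m}$ with one factor replaced by some $\oracle_{i,p}^\dagger\Gamma\oracle_{i,p}\preceq c\,\Gamma$. Thus $\oracle^\dagger M\oracle\preceq cM$, and
\[
c^T\ \ge\ W^T\ =\ \sum_z\bra{\phi_z}\Gamma^{\otimes m}\ket{\phi_z}\ \ge\ \Lambda\sum_z\bra{\phi_z}\Pi_{o(z)}\ket{\phi_z}.
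\]
By~\eqref{eq:success}, the last sum is the success probability.
\end{proof}

\section{The strong selective direct product theorem}\label{sec:selective}

\begin{proof}[Proof of Theorem~\ref{thm:selective}]
Let $\Gamma=2I-A$ be the adversary of Lemma~\ref{lem:ratio}, and let $\dist$ be its distribution. Every eigenvalue $t$ of $A$ satisfies $(2-t)(2+t)\ge3$, so $\Gamma^{-1}\preceq(2I+A)/3$. Since $\Pi_yA\Pi_y=0$, this gives $\Pi_y\Gamma^{-1}\Pi_y\preceq\frac23\Pi_y$. By Proposition~\ref{prop:inverse}, $\Gamma\succeq\frac32\Pi_y$ for every $y$.

Given an output $(K,\tau)$, use this inequality on the copies in $K$ and $\Gamma\succeq I$ on the others to get
\[
\Gamma^{\otimes m}\succeq(3/2)^k\,\Pi_{K,\tau}.
\]
Lemma~\ref{lem:progress} now bounds the success probability by $(2/3)^ke^{2T/\Adv(f)}$.

If the algorithm succeeds on every input with probability at least $(1-\varepsilon)^k\ge(3/4)^k$, it follows that $2T/\Adv(f)\ge k\ln(9/8)\ge k/9$. Proposition~\ref{prop:tight} completes the proof.
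\end{proof}

\section{The strong list-decoding direct product theorem}\label{sec:list}

A short list need not determine any single answer, since it may only bias many of them slightly. We therefore need a single-copy inequality that rewards any bias, however small, and loses nothing when there is none.

\begin{lemma}\label{lem:single}
Let $f$ be Boolean-valued and let $\Gamma=2I-A$ be as in Lemma~\ref{lem:ratio}. For all $\nu_0,\nu_1\ge0$ with $\nu_0+\nu_1=1$,
\[
\Gamma\succeq\sqrt{2\nu_0}\,\Pi_0+\sqrt{2\nu_1}\,\Pi_1.
\]
\end{lemma}

\begin{proof}
Fix a vector $\ket\phi$, and let $\alpha=\|\Pi_0\ket\phi\|$ and $\beta=\|\Pi_1\ket\phi\|$. By~\eqref{eq:A}, $A=\Pi_0A\Pi_1+\Pi_1A\Pi_0$ and $\|A\|=1$, so $\bra\phi A\ket\phi\le2\alpha\beta$. Hence
\[
\bra\phi\Gamma\ket\phi\ \ge\ 2(\alpha^2-\alpha\beta+\beta^2)\ \ge\ \sqrt{2(\alpha^4+\beta^4)}\ \ge\ \sqrt{2\nu_0}\,\alpha^2+\sqrt{2\nu_1}\,\beta^2.
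\]
The middle step uses the identity $2(\alpha^2-\alpha\beta+\beta^2)^2=\alpha^4+\beta^4+(\alpha-\beta)^4$, and the last step is Cauchy--Schwarz.
\end{proof}

The passage to $m$ copies works for any range.

\begin{lemma}\label{lem:chain}
Let $f:\D\to\Y$ and $q=|\Y|$. Suppose that a matrix $G$ satisfies
\begin{equation}\label{eq:condition}
G\succeq\sum_{y\in\Y}\sqrt{q\,\nu_y}\;\Pi_y\qquad\text{for every probability distribution $\nu$ on $\Y$.}
\end{equation}
Then $G^{\otimes m}\succeq\sqrt{q^m/|L|}\;\Pi_L$ for every nonempty $L\subseteq\Y^m$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=0$ both sides are the scalar $1$. For $m\ge1$, let $L_y=\{u\in\Y^{m-1}:(y,u)\in L\}$ and take $\nu_y=|L_y|/|L|$. Note that $G\succeq0$. Apply~\eqref{eq:condition} to the first factor and then the inductive hypothesis to each nonempty $L_y$:
\[
G\otimes G^{\otimes(m-1)}
\ \succeq\sum_{y:\,L_y\ne\emptyset}\sqrt{\frac{q|L_y|}{|L|}}\;\Pi_y\otimes G^{\otimes(m-1)}
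\ \succeq\sum_{y:\,L_y\ne\emptyset}\sqrt{\frac{q|L_y|}{|L|}\cdot\frac{q^{m-1}}{|L_y|}}\;\Pi_y\otimes\Pi_{L_y}.
\]
The right side equals $\sqrt{q^m/|L|}\;\Pi_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $\Gamma=2I-A$ be the adversary of Lemma~\ref{lem:ratio}, and let $\dist$ be its distribution. By Lemmas~\ref{lem:single} and~\ref{lem:chain}, every list with $|L|\le2^{m-k}$ satisfies
\[
\Gamma^{\otimes m}\succeq2^{k/2}\,\Pi_L,
\]
the case of the empty list being trivial. Lemma~\ref{lem:progress} now bounds the success probability by $2^{-k/2}e^{2T/\Adv(f)}$.

If the algorithm succeeds on every input with probability at least $(1-\varepsilon)^k\ge(3/4)^k$, it follows that $2T/\Adv(f)\ge(k/2)\ln(9/8)\ge k/18$. Proposition~\ref{prop:tight} completes the proof.
\end{proof}

\begin{remark}\label{rem:bonami}
The connection between quantum list decoding and hypercontractivity appears in~\cite{BKW26}, and it underlies our proof too. The inequality $\alpha^4+\beta^4\le2(\alpha^2-\alpha\beta+\beta^2)^2$ is the one-bit case of Bonami's $(2,4)$-inequality~\cite{Bon70}. When $f$ is the identity on one bit, Lemmas~\ref{lem:single} and~\ref{lem:chain} give a form of the small-set expansion of the noisy cube~\cite[Section 9.2]{OD14}. Revealing a random element of a set one coordinate at a time is the device behind the entropy proofs of such results~\cite{FR01,Fri15}. Our induction is short because~\eqref{eq:condition} is a linear matrix inequality. It survives tensoring with the other copies, so no cross terms arise.
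\end{remark}

\section{Discussion}

Both theorems come from one progress bound and one single-copy inequality each. The number $m$ of instances plays no role because $\Gamma\succeq I$ holds with equality on the starting vector. A copy about which the output says nothing therefore contributes a factor of $1$ at the start of the computation and at least $1$ at the end.

We used the Boolean range only in Lemma~\ref{lem:single}. For any range, a multiplicative adversary with ratio $c$ that satisfies~\eqref{eq:condition} bounds the success probability of list decoding by $c^T|\Y|^{-k/2}$. It would be interesting to know which functions have such an adversary with $c=1+O(1/Q_{1/3}(f))$. A three-valued example in~\cite[Section 5]{BKW26} shows that some do not.

We have not revisited the explicit constants that~\cite{BKW26} obtain for search, OR, and parity, or their application to time-space tradeoffs.

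\appendix
\section{Direct products from general multiplicative adversaries}\label{app:general}

Beame, Kornerup, and Whitmeyer reach their main theorems through two statements about the method of~\cite{JZ26}, namely Theorems 4.7 and 5.9 of~\cite{BKW26}. These also follow quickly from our approach. The one additional tool is the L\"owner--Heinz inequality~\cite[Theorem V.1.9]{Bha97}: if $0\preceq B\preceq C$ and $0<s\le1$, then $B^s\preceq C^s$.

Throughout this appendix, $\R\subseteq\D\times\Y$ is a relation and $(\Gamma,v)$ is a multiplicative adversary with ratio $c>1$ and distribution $\dist$. Fix $\lambda>1$, let $P$ project onto the eigenspaces of $\Gamma$ with eigenvalue at most $\lambda$, and assume that
\[
\|\Pi_yP\|^2\le\eta\qquad\text{for all }y\in\Y.
\]
For $0\le\varepsilon<1-\eta$, the bound $\Madv^\dist_{\varepsilon,\lambda,\eta}(\R)$ used in~\cite{BKW26} is a supremum, over adversaries of this kind, of
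\[
\log_c\big(1+(\lambda-1)(\sqrt{1-\varepsilon}-\sqrt\eta)^2\big).
\]
This expression is at most $\log_c\lambda$, so it suffices to prove lower bounds in terms of $\log_c\lambda$. For $\mu>1$, write $G_\mu=P+\mu(I-P)$.

\begin{lemma}\label{lem:power}
Let $1<\mu\le\lambda$ and $\Lambda>0$. Suppose that every output $o$ of a problem on $\D^m$ satisfies $G_\mu^{\otimes m}\succeq\Lambda\,\Pi_o$. Then every algorithm with $T\le\ell\log_c\lambda$ queries succeeds under $\dist^m$ with probability at most $\mu^\ell/\Lambda$.
\end{lemma}

\begin{proof}
Choose $s\in(0,1]$ with $\lambda^s=\mu$. By L\"owner--Heinz,
\[
\oracle_{i,p}^\dagger\Gamma^s\oracle_{i,p}=(\oracle_{i,p}^\dagger\Gamma\oracle_{i,p})^s\preceq c^s\,\Gamma^s,
\]
so $(\Gamma^s,v)$ is a multiplicative adversary with ratio $c^s$. Comparing eigenvalues in an eigenbasis of $\Gamma$ gives $\Gamma^s\succeq G_\mu$. Lemma~\ref{lem:progress} therefore bounds the success probability by $c^{sT}/\Lambda\le\mu^\ell/\Lambda$.
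\end{proof}

\subsection{Selective direct products for relations}

\begin{theorem}\label{thm:relations}
Let $0<\delta<1-\eta$. There is a $\kappa=\kappa(\lambda,\eta,\delta)<1$ such that, for all $1\le k\le m$, every algorithm for $\R^{(k,m)}$ with at most $\delta k\log_c\lambda$ queries succeeds under $\dist^m$ with probability less than $\kappa^k$.
\end{theorem}

\begin{proof}
Let $1<\mu\le\lambda$ and $\theta(\mu)=\eta+(1-\eta)/\mu$. We have $G_\mu^{-1}=\mu^{-1}I+(1-\mu^{-1})P$ and $\Pi_yP\Pi_y\preceq\eta\,\Pi_y$, so $\Pi_yG_\mu^{-1}\Pi_y\preceq\theta(\mu)\Pi_y$. Proposition~\ref{prop:inverse} and $G_\mu\succeq I$ give $G_\mu^{\otimes m}\succeq\theta(\mu)^{-k}\Pi_{K,\tau}$.

By Lemma~\ref{lem:power}, the success probability is at most $(\mu^\delta\theta(\mu))^k$. At $\mu=1$, the function $\mu^\delta\theta(\mu)$ has value $1$ and derivative $\delta-(1-\eta)<0$. We can therefore choose $\mu\in(1,\lambda]$ and $\kappa$ with $\mu^\delta\theta(\mu)<\kappa<1$.
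\end{proof}

Theorem 4.7 of~\cite{BKW26} assumes $0<\delta\le1/8$ and $\eta\le\eta_0:=2^{-H_2(\delta)/(7/8-\delta)}$, where $H_2$ is the binary entropy. In that case
\[
\eta_0<2^{-H_2(\delta)}=\delta^\delta(1-\delta)^{1-\delta}\le1-\delta,
\]
so Theorem~\ref{thm:relations} applies with $\eta_0$ in place of $\eta$. It gives their conclusion, for every $k\ge1$: success probability $\kappa^k$ under $\dist^m$ requires at least $\delta k\cdot\Madv^\dist_{\varepsilon,\lambda,\eta}(\R)$ queries, where $\kappa<1$ depends only on $\lambda$ and $\delta$.

\subsection{List decoding for larger ranges}

\begin{theorem}
Suppose that $\R$ is a function $f$, that $q=|\Y|\ge2$, and that $\eta=1/q$. Let $\mu=\min(\lambda,q^2)$. For all $1\le k\le m$, every algorithm for $f^{L_{(k,m)}}$ with at most $(k/8)\log_c\lambda$ queries succeeds under $\dist^m$ with probability at most $\mu^{-k/8}$.
\end{theorem}

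\begin{proof}
We first show that $G_{q^2}$ satisfies~\eqref{eq:condition}. Given $\nu$, let $B=\sum_y\sqrt{q\nu_y}\,\Pi_y$, so that $\|B\|\le\sqrt q$. Split any vector as $\phi=u+w$ with $u=P\phi$. Since $\eta=1/q$, we have $\|Bu\|^2=\sum_yq\nu_y\|\Pi_yu\|^2\le\|u\|^2$. As $u\perp w$,
\begin{align*}
\langle\phi,B\phi\rangle
&=\operatorname{Re}\langle Bu,u+2w\rangle+\langle w,Bw\rangle\\
&\le\tfrac12\big(\|Bu\|^2+\|u+2w\|^2\big)+\sqrt q\,\|w\|^2\\
&\le\|u\|^2+(2+\sqrt q)\|w\|^2\ \le\ \langle\phi,G_{q^2}\phi\rangle.
\end{align*}
Lemma~\ref{lem:chain} now gives $G_{q^2}^{\otimes m}\succeq q^{k/2}\Pi_L$ for every output $L$. Raise both sides to the power $r\in(0,1]$ for which $q^{2r}=\mu$. By L\"owner--Heinz, $G_\mu^{\otimes m}\succeq\mu^{k/4}\Pi_L$. Lemma~\ref{lem:power} with $\ell=k/8$ finishes the proof.
\end{proof}

Thus, for any $\kappa$ with $\min(\lambda,4)^{-1/8}<\kappa<1$, success probability $\kappa^k$ under $\dist^m$ requires at least $(k/8)\,\Madv^\dist_{\varepsilon,\lambda,1/q}(f)$ queries. This is Theorem 5.9 of~\cite{BKW26}, again for every $k\ge1$.

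\end{document}
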